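\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Finite polylogarithms and vanishing Fermat quotients]{Special values of finite polylogarithms \\ and vanishing Fermat quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that congruences evaluating the finite polylogarithms $\pounds_d(x)$, or the sums
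$\sum_{k=1}^{p-1}\binom{2k}{k}x^k/k^d$, are exceptional in every weight $d$.
Apart from $(\log H)^{O(1)}$ rational numbers $x$ of height at most $H$, these values satisfy no algebraic relation
of given degree, over a given finite list of quantities such as Fermat quotients and Bernoulli numbers,
modulo a given positive proportion of the primes.
The same method in several variables shows that there are infinitely many non-Wieferich primes
to every prime base up to $X$, with $O(\log X\log\log X)$ possible exceptions,
and to every integer base up to $X$, with $\exp\bigl(O(\sqrt{\log X\log\log X})\bigr)$ possible exceptions.
All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The polylogarithms $\Li_d(x)=\sum_{k\ge1}x^k/k^d$ are known in closed form at very few rational points.
Two classical instances, due to Euler and Landen, are
\[
\Li_2(1/2)=\frac{\pi^2}{12}-\frac{\log^22}{2},
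\qquad
\Li_3(1/2)=\frac{\log^32}{6}-\frac{\pi^2\log2}{12}+\frac{7\,\zeta(3)}{8}.
\]
Both have counterparts modulo a prime $p>3$. In terms of the {\em finite polylogarithms} and the {\em Fermat quotients}
\[
\pounds_d(x)=\sum_{k=1}^{p-1}\frac{x^k}{k^d},
\qquad
q_p(a)=\frac{a^{p-1}-1}{p},
\]
they read $\pounds_2(1/2)\equiv-\frac12q_p(2)^2$ and $\pounds_3(1/2)\equiv\frac16q_p(2)^3+\frac7{48}B_{p-3}$,
where $B_{p-3}$ is a Bernoulli number.
Mattarei and Tauraso~\cite{MT} collected and extended such evaluations, and converted them into
congruences for central binomial sums, for example
\[
\sum_{k=1}^{p-1}\frac{1}{k^2}\binom{2k}{k}\equiv\frac12\leg{p}{3}B_{p-2}(1/3)\pmod p.
\]
Their evaluations are confined to small weights and to a short list of arguments, at which the functional equations happen to suffice.
This leaves two questions.
Could there be similar congruences at many other arguments, or in higher weights, for reasons which nobody has noticed?
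And are the quantities on the right-hand sides nonzero, at least for infinitely many $p$?

The second question is an old one. A prime $p\nmid a$ with $q_p(a)\equiv0\pmod p$ is a {\em Wieferich prime to base $a$.}
Such primes should be very rare for every $a>1$, yet for a long time the existence of infinitely many non-Wieferich primes
was known only under hypotheses such as the $abc$ conjecture, see Silverman~\cite{Si}.
Matsusaka~\cite{Ma} recently introduced a determinant method to show that $B_{p-3}$ and $B_{p-5}$ do not both vanish modulo all large $p$.
Bachmann~\cite{Ba} used it to prove that each of $B_{p-3}$ and $q_p(2)$ is nonzero modulo infinitely many $p$.
Ogarko~\cite{Og} then obtained lower density greater than $1/3$ for the non-Wieferich primes to base $2$,
and Nishibuchi~\cite{Ni} treated the Fibonacci analogue.
These proofs depend on a numerical inequality peculiar to the quantity at hand (Bachmann's ends with $27/2>13$),
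and they cover no integer base other than the powers of $2$.
For arbitrary bases, Jaswal~\cite{Ja} bounded the density of the primes for which a high power of $p$ divides $a^{p-1}-1$,
but his bound gives no information about divisibility by $p^2$.
The estimates of Bourgain, Ford, Konyagin and Shparlinski~\cite{BFKS} for the least base with nonzero Fermat quotient concern bases which grow with $p$.

In this paper we answer both questions outside very thin exceptional sets.
For the first, fix a weight $d$, a degree $\delta$, and any finite list of quantities depending on $p$.
Theorem~\ref{thm:special} shows that, among the rational numbers $x$ of height at most $H$, at most
\[
(2\varepsilon^{-1}\log H)^{C}
\]
admit a relation of degree at most $\delta$ between $\pounds_1(x),\dots,\pounds_d(x)$, with coefficients spanned by those quantities,
which holds for a set of primes of lower density $\varepsilon$.
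The relation may depend on $x$ in an arbitrary way, and the same bound holds for the central binomial sums.
One may view this as a finite counterpart of the theorems which exclude relations of bounded degree
between values of $G$-functions~\cite{Bo}, except that $x$ need not be close to the origin.

For the second question, Theorem~\ref{thm:wieferich} shows that the bases up to $X$ which have only finitely many non-Wieferich primes
generate a multiplicative group of rank
\[
O(\log X\log\log X).
\]
In particular, this bounds the number of primes among those bases.
The total number of such bases is at most $\exp\bigl(C\sqrt{\log X\log\log X}\bigr)$.
Both bounds persist if we look for non-Wieferich primes inside any prescribed set of primes of positive upper density.
Theorem~\ref{thm:density} adds that, for all but $X^{o(1)}$ bases up to $X$, the non-Wieferich primes have upper density $1-o(1)$.

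The mechanism is easiest to describe for $\pounds_1$.
Near a rational point $x$, modulo $p$ and to order $p$, the polynomial $\pounds_1(y)-\pounds_1(x)$ agrees with a power series $z$
which does not depend on $p$, while $y^p$ agrees with the constant $x$.
Form a rational matrix from the first $T$ Taylor coefficients of the products $y^kx^iz^l$, with $k<T$ and $i,l\le w$, at many points $x$.
It has about $Tw^2$ columns.
If $\pounds_1$ vanishes at those points modulo a prime $p>T$, then each column reduces to the Taylor coefficients of one polynomial in $y$,
of degree less than $(2w+1)p$.
Thus the rank collapses modulo primes as large as a constant times $Tw$,
whereas the entries have logarithmic height only $O(T\log(Hw))$.
Since $w$ is at our disposal, no numerical coincidence is needed.

Several ingredients are borrowed.
Comparing the size of one determinant with its loss of rank modulo many primes is the principle of~\cite{Ma,Ba},
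which~\cite{Ja} applies to maximal minors of an interpolation matrix.
Polynomials in $y$, $y^p$ and $\pounds_1(y)$ are those used by Mit'kin~\cite{Mi} and Heath-Brown~\cite{HB}
in Stepanov's method, for a single prime.
Our zero estimate adapts the arguments of Philippon~\cite{Ph} and of the product theorem of Faltings~\cite{Fa}.
Covering a set of points by subvarieties, one dimension at a time, is in the spirit of Bombieri and Pila~\cite{BP} and of Amoroso and Viada~\cite{AV}.

Section~\ref{sec:local} contains the local congruences, and the independence of the functions which appear in them.
In Section~\ref{sec:auxiliary} we construct auxiliary polynomials, in a setting which covers both of our problems,
and in Section~\ref{sec:zeros} we study their zeros.
The outcome, Theorem~\ref{thm:cover}, is applied to special values in Section~\ref{sec:special} and to Fermat quotients in Section~\ref{sec:fermat}.

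We should say what the method does not do.
It bounds the number of exceptions without locating them, and so it settles no particular base, such as $3$ or $10$.
The vanishing of Fermat quotients enters our argument only through additive relations between the bases,
and the powers of a single base satisfy too few of those.
We expect that no base $a>1$ is exceptional, but we do not prove it.

\section{Local congruences for finite polylogarithms}\label{sec:local}

Throughout the paper $p$ is a prime, which we take to be odd in congruences.
For power series $f,g\in\Q[[u_1,\dots,u_n]]$ we write $f\equiv g\pmod{(u^p,p)}$, much as in~\cite{MT},
if their terms of total degree less than $p$ have $p$-integral coefficients and agree modulo $p$.
Varieties are complex, and the degree of an affine variety is that of its projective closure.

Fix an integer $s$ and put $y_0=s-y_1-\dots-y_n$. The polynomial
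\[
E_p(y_1,\dots,y_n)=\frac{y_0^p+y_1^p+\dots+y_n^p-s}{p}
\]
has integer coefficients and degree at most $p$.
For $n=s=1$ it is congruent to $-\pounds_1(y_1)$, and in general it is essentially the entropy modulo $p$ of Kontsevich and Leinster, see~\cite{Le}.

\begin{lem}\label{lem:entropy}
Let $a_0,\dots,a_n$ be integers prime to $p$ with sum $s$, and put $y_i=a_i+u_i$ for $1\le i\le n$. Then
\[
E_p(y_1,\dots,y_n)\equiv\sum_{i=0}^na_i\,q_p(a_i)+\sum_{i=0}^na_i\log(y_i/a_i)\pmod{(u^p,p)}.
\]
\end{lem}

\begin{proof}
For $0\le i\le n$ write $y_i=a_i(1+\lambda)$, where $\lambda$ is a linear form in $u_1,\dots,u_n$ with $p$-integral coefficients. Then
\[
\frac{y_i^p-a_i}{p}=a_i\,q_p(a_i)+a_i^p\,\frac{(1+\lambda)^p-1}{p}\equiv a_i\,q_p(a_i)+a_i\log(1+\lambda)\pmod{(u^p,p)},
\]
because $\frac1p\binom pk\equiv(-1)^{k-1}/k\pmod p$ for $0<k<p$. Now sum over $i$.
\end{proof}

In higher weight we treat two families together. Let $(\alpha,b)$ be either $(1,1)$ or $(1/2,4)$, and put
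\begin{equation}\label{eq:S}
S_j(y)=\sum_{k=1}^{p-1}\binom{-\alpha}{k}\frac{(-by)^k}{k^j}.
\end{equation}
Thus $S_j(y)=\pounds_j(y)$ in the former case, and $S_j(y)=\sum_{k=1}^{p-1}\binom{2k}{k}y^k/k^j$ in the latter.
We compare these polynomials with the solutions of the differential system
\begin{equation}\label{eq:system}
\frac{dz_j}{dy}=\frac{(-L)^{j-1}}{(j-1)!}\,\frac vy\quad(1\le j\le d),
\qquad
\frac{dL}{dy}=\frac1y,
\qquad
\frac{dv}{dy}=\frac{\alpha b\,v}{1-by},
\end{equation}
which does not involve $p$.

\begin{lem}\label{lem:local}
Let $p>d$, let $x$ be a rational number such that $x$ and $1-bx$ are $p$-adic units,
and define $\chi=\pm1$ by $\chi\equiv(1-bx)^{\alpha(p-1)}\pmod p$.
Put $y=x+u$, and consider the solution of~\eqref{eq:system} with $z_j=L=0$ and $v=\chi$ at $u=0$. Then, for $1\le j\le d$,
\[
z_j\equiv\sum_{i=0}^{j-1}\frac{(-L)^i}{i!}\,S_{j-i}(y)-\frac{(-L)^j}{j!}-S_j(x)\pmod{(u^p,p)}.
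\]
\end{lem}

\begin{proof}
We have $\binom{\alpha(p-1)}{k}\equiv\binom{-\alpha}{k}\pmod p$ for $k<p$.
Using this first at $y=0$, and then at $y=x$, we find $1+S_0(y)\equiv(1-by)^{\alpha(p-1)}\pmod p$ and
\[
(1-by)^{\alpha(p-1)}\equiv\chi\Bigl(\frac{1-by}{1-bx}\Bigr)^{-\alpha}=v\pmod{(u^p,p)}.
\]
Because $yS_j'=S_{j-1}$, the derivative of the right-hand side of the desired congruence telescopes to
$(-L)^{j-1}(1+S_0(y))/\bigl((j-1)!\,y\bigr)$, which is congruent to $dz_j/dy$.
Both sides vanish at $u=0$, and integrating terms of degree less than $p-1$ requires no division by $p$.
\end{proof}

We also need to know that the functions in these two lemmas are transcendental.

\begin{lem}\label{lem:independent}
For any local holomorphic solution of~\eqref{eq:system} with $v\ne0$, the functions $z_1,\dots,z_d,L$ are algebraically independent over $\C(y)$.
\end{lem}

\begin{proof}
The field $K=\C(y,v)$ is algebraic over $\C(y)$, and $L$ is transcendental over it.
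Ostrowski's theorem (see~\cite{Ko}) states that if some meromorphic functions have their derivatives in a differential field $F\supseteq\C$
of meromorphic functions, and are algebraically dependent over $F$, then a nontrivial $\C$-linear combination of them lies in $F$.
Put $\theta=y\,d/dy$. If the conclusion fails, we thus have $\theta f=Q(L)\,v$ for some $f\in K(L)$ and some monic complex polynomial $Q$, of degree $k$, say.

The derivation $\partial/\partial L$ of $K(L)$ over $K$ commutes with $\theta$.
Hence $f_1=(\partial/\partial L)^kf/k!$ satisfies $\theta f_1=v$, and $\partial f_1/\partial L$ is a complex constant $\mu$.
Then $f_1-\mu L$ lies in $K$, and its differential is $(v-\mu)\,dy/y$.
This is impossible, because that form has a nonzero residue: at $y=1$ if $\alpha=1$, and at one of the two points above $y=0$ if $\alpha=1/2$.
\end{proof}

\begin{lem}\label{lem:transcendental}
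Let $s\ne0$, and let $V$ be an irreducible subvariety of the hyperplane $y_0+\dots+y_n=s$,
with $\dim V>n/2$, on which no $y_i$ vanishes identically.
For all $(c_0,\dots,c_n)$ in a dense open subset of $V$, and every irreducible variety $Z$ between $V$ and the hyperplane,
each branch of $\sum_ic_i\log y_i$ on $Z$ is transcendental over $\C(Z)$.
\end{lem}

\begin{proof}
Put $\omega_c=\sum_ic_i\,dy_i/y_i$. The forms $dy_i/y_i$ span the cotangent space of $V$ at a general point.
Hence the vectors $c\in\C^{n+1}$ for which $\omega_c$ vanishes on $V$ form a linear space of dimension at most $n+1-\dim V$.
That space does not contain $V$, because the cone over $V$ has the larger dimension $\dim V+1$. Take $c\in V$ outside it.

If a primitive of $\omega_c$ on $Z$ is algebraic, then taking its trace gives $f\in\C(Z)$ with $df=\omega_c$.
On a normal projective model of $Z$ the form $\omega_c$ has at most simple poles, so $f$ has no poles and is constant.
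Thus $\sum_ic_i\log y_i$ is locally constant on the smooth part of $Z$.
By continuity it is locally constant on $Z$ wherever it is defined, and hence on $V$, against the choice of $c$.
\end{proof}

\section{Auxiliary polynomials}\label{sec:auxiliary}

For a set $\cP$ of primes we put $\vartheta_{\cP}(Y)=\sum_{p\in\cP,\,p\le Y}\log p$.
The upper and lower densities of $\cP$ among the primes equal the upper and lower limits of $\vartheta_{\cP}(Y)/Y$.
We will use the bound $\lcm(1,\dots,k)\le3^k$ of~\cite{Ha}, and its consequence $\vartheta_{\cP}(Y)\le2Y$.
For $W\subseteq\C^N$, we let $h_W(w)$ be the dimension of the space of functions on $W$ given by polynomials of degree at most $w$.

Both of our applications fit the following setting.
Fix positive integers $n\le N$ and $m$, put $M=n+N+m+1$, and write the coordinates of $\A^M$ as
\[
y=(y_1,\dots,y_n),\qquad c=(c_1,\dots,c_N),\qquad z=(z_1,\dots,z_m),\qquad v.
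\]
We are given a nonzero $\psi\in\Q[y]$, and commuting derivations $\partial_1,\dots,\partial_n$ of $\Q[y,1/\psi,c,z,v]$
with $\partial_iy_j=\delta_{ij}$ and $\partial_ic_j=0$.
Let $\Omega\subset\A^M$ be the open set where $\psi v\ne0$.
Through each point of $\Omega$ passes a unique {\em leaf,} namely, a holomorphic germ $y\mapsto(y,c,z(y),v(y))$, with $c$ constant,
along which $\partial_i$ acts as $\partial/\partial y_i$.

Let $\pi:\A^N\to\A^n$ be the projection on the first $n$ coordinates.
We are also given a finite set $\Sigma\subset\Q^N$ and, for each $\sigma\in\Sigma$, a set of primes $\cP_\sigma$ and a rational point
\[
\xi_\sigma=(\pi(\sigma),\sigma,0,v_\sigma)\in\Omega.
\]
Note that $\pi(\sigma)$ occurs twice in $\xi_\sigma$, once as a value of $y$, which is differentiated, and once inside $c$, which is not.
For a polynomial $P$ we let $P_\sigma(u)=\sum_t(\partial^tP)(\xi_\sigma)\,u^t/t!$ be its Taylor series along the leaf through $\xi_\sigma$,
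in multi-index notation. Finally, $\cR(D,w)$ denotes the complex span of the monomials
\[
y^kc^iz^l\qquad\text{with }|k|\le D,\quad|i|\le w,\quad|l|\le w.
\]

In this section and the next we assume that an integer $B\ge M$ satisfies four conditions.
\begin{itemize}
\item[(C1)] For $P\in\cR(D,w)$ and every $t$, the function $\psi^{|t|}\partial^tP$ is a polynomial,
of degree at most $D+B|t|$ in $y$, at most $Bw$ in $c$, and at most $Bw$ in $(z,v)$.
\item[(C2)] For each $\sigma\in\Sigma$ the coordinates of $\pi(\sigma)$ have absolute value at most $e^B$,
and there is a positive integer $\beta=\beta_\sigma\le e^B$, with $\beta\pi(\sigma)\in\Z^n$, such that
the coefficient of $u^t$ in each $(z_j)_\sigma(\beta u)$ has absolute value at most $e^{B|t|}$
and denominator dividing $\lcm(1,\dots,|t|)^B$.
\item[(C3)] Let $w\ge1$ and $\Sigma'\subseteq\Sigma$, and let $p$ be a sufficiently large prime lying in $\cP_\sigma$ for all $\sigma\in\Sigma'$.
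As $P$ runs over the monomials in $\cR(p-1,w)$, the tuples $(P_\sigma)_{\sigma\in\Sigma'}$, reduced modulo $(u^p,p)$,
span an $\F_p$-space of dimension at most $B^Mp^nw^{m-1}h_{\Sigma'}(w)$.
\item[(C4)] There are arbitrarily large $Y$ such that $\vartheta_{\cP_\sigma}(Y)\ge Y/B$ for all $\sigma\in\Sigma$.
\end{itemize}
The point of (C3) is the exponent $m-1$ in place of $m$. We will verify it by means of the next lemma.

\begin{lem}\label{lem:Frobenius}
Let $w$ and $K$ be positive integers, and suppose that the points of $\Sigma'\subseteq\Sigma$ are $p$-integral.
Modulo $(u^p,p)$, the tuples $\bigl((y^kc^i)_\sigma\bigr)_{\sigma\in\Sigma'}$ with $|k|<(w+1)p$ and $|i|\le Kw$
span a space of dimension at most $(K+1)^Np^nh_{\Sigma'}(w)$.
\end{lem}

\begin{proof}
We have $(y_j^p)_\sigma=(\sigma_j+u_j)^p\equiv\sigma_j=(c_j)_\sigma$.
Hence it suffices to consider the tuples with all $k_j<p$ and $|i|\le(K+1)w$.
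For each of the $p^n$ values of $k$, they span a space whose dimension is at most the rank of the matrix $(\sigma^i)$ modulo $p$.
This does not exceed its rank over $\Q$, which is $h_{\Sigma'}((K+1)w)$.

Fix a monomial order refining the degree, and call a monomial {\em standard} if it is not the leading monomial of a polynomial vanishing on $\Sigma'$.
Then $h_{\Sigma'}(w)$ counts the standard monomials of degree at most $w$, and divisors of standard monomials are standard.
Replacing each exponent $i_j$ with $\lfloor i_j/(K+1)\rfloor$ shows that $h_{\Sigma'}((K+1)w)\le(K+1)^Nh_{\Sigma'}(w)$.
\end{proof}

It is essential in the following result that $w$ does not depend on $V$, or on the size of $\Sigma$.

\begin{thm}\label{thm:auxiliary}
Let $w=B^{10M}$, and let $V\subseteq\A^N$ be an irreducible variety.
For arbitrarily large integers $\tau$ there is a polynomial $P\in\cR(\tau-1,w)$, not identically zero on $\A^n\times V\times\A^{m+1}$, such that
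\[
(\partial^tP)(\xi_\sigma)=0\qquad\text{for all $\sigma\in\Sigma\cap V$ and $|t|\le M\tau$.}
\]
\end{thm}

\begin{proof}
Take a large $Y$ as in (C4), and put
\[
R=30B^2(1+\log w),\qquad\tau=\lfloor Y/(RM)\rfloor,\qquad T=M\tau\le Y/R.
\]
Let $\nu$ be a common denominator for the coordinates of the points of $\Sigma$, and let
$\Lambda=\prod_{i=1}^w\lcm(1,\dots,\lfloor T/i\rfloor)^B$.
Form a matrix with one row for each pair $(\sigma,t)$ with $\sigma\in\Sigma\cap V$ and $|t|\le T$,
and one column for each monomial $P\in\cR(\tau-1,w)$.
The corresponding entry is the coefficient of $u^t$ in $\beta^T\nu^w\Lambda\,P_\sigma(\beta u)$, where $\beta=\beta_\sigma$.
Its kernel consists of the polynomials with the required vanishing, so we need to bound its rank $r$.

By (C2), the polynomial $\beta^T(y^k)_\sigma(\beta u)$ has integer coefficients, whose absolute values add up to at most $e^{3BT}$.
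A coefficient of degree at most $T$ in $(z^l)_\sigma(\beta u)$ is a sum of at most $(T+1)^{nw}$ products of coefficients of the factors,
each of absolute value at most $e^{BT}$.
In such a product the $i$-th largest of the degrees is at most $T/i$, and so the denominator divides $\Lambda$.
Since $\log\Lambda\le(\log3)BT(1+\log w)$, the entries are integers, of absolute value at most $\exp\bigl(5.1\,BT(1+\log w)+O(\log T)\bigr)$.
Let $\mathcal D$ be a nonzero minor of order $r$. As $r=O(T^n)$, Hadamard's inequality gives, for large $Y$,
\begin{equation}\label{eq:upper}
\log|\mathcal D|\le6rBT(1+\log w)\le\frac{rY}{5B}.
\end{equation}

Suppose that $r_\sigma$ of the rows of $\mathcal D$ belong to $\sigma$, so that $\sum_\sigma r_\sigma=r$.
For a prime $p$ with $T<p\le Y$, let $\Sigma_p$ be the set of $\sigma\in\Sigma\cap V$ with $p\in\cP_\sigma$.
According to (C3), the rows belonging to $\Sigma_p$ have rank modulo $p$ at most
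\[
\rho=B^MY^nw^{m-1}h_V(w).
\]
Hence the exponent of $p$ in $\mathcal D$ is at least $\sum_{\sigma\in\Sigma_p}r_\sigma-\rho$.
Summing over $p$ with weight $\log p$, and using (C4), we obtain
\begin{equation}\label{eq:lower}
\log|\mathcal D|\ge r\Bigl(\frac YB-2T\Bigr)-2Y\rho\ge\frac{rY}{2B}-2Y\rho.
\end{equation}
Equations~\eqref{eq:upper} and~\eqref{eq:lower} together give $r\le7B\rho$.

The restriction of $\cR(\tau-1,w)$ to $\A^n\times V\times\A^{m+1}$ has dimension
\[
\binom{\tau-1+n}{n}\binom{w+m}{m}h_V(w)\ge\frac{\tau^nw^m}{n!\,m!}\,h_V(w).
\]
The theorem follows if this exceeds $7B\rho$, that is, if $w>7B^{M+1}n!\,m!\,(Y/\tau)^n$.
Now $B\ge M\ge4$ and $1+\log w\le10B^2$, whence $Y/\tau\le2RM\le600B^5\le B^{10}$.
Also $n\le M/2$, and both $7B$ and $n!\,m!$ are at most $B^M$.
The right-hand side is therefore at most $B^{8M}$, which is less than $w$.
\end{proof}

\section{Zeros of the auxiliary polynomials}\label{sec:zeros}

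We start with two facts of a standard kind, which we prove because we need them on singular varieties.
If $I$ is an ideal of finite colength in a Noetherian local ring $\cO$ of dimension $k$, we write
$\mult(I)=\lim_j k!\,\length(\cO/I^j)/j^k$ for its Samuel multiplicity.
The first proof is the intersection algorithm of St\"uckrad and Vogel.

\begin{lem}\label{lem:Bezout}
Let $\cX$ be an irreducible subvariety of a projective space, and let $I$ be the ideal sheaf generated by some linear forms, not all zero on $\cX$. Then
\[
\sum_Z\mult(I\cO_{\cX,Z})\deg Z\le\deg\cX,
\]
where $Z$ runs over the irreducible components of the zero set $W$ of $I$.
\end{lem}

\begin{proof}
Put $\cX_0=\cX$. Given an effective cycle $\cX_{k-1}$ with no component inside $W$,
choose a linear combination $l_k$ of the given forms which vanishes identically on none of its components.
Write the intersection of $\cX_{k-1}$ with the hyperplane $l_k=0$ as $\cX_k+W_k$, where $W_k$ is the part supported in $W$.
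By B\'ezout's theorem $\sum_k\deg W_k\le\deg\cX$.
A component $Z$ of $W$ of codimension $k$ in $\cX$ lies in the support of none of $W_1,\dots,W_{k-1}$.
Hence $l_1,\dots,l_k$ give a system of parameters of $\cO_{\cX,Z}$, and the coefficient of $Z$ in $W_k$ is their intersection multiplicity.
This equals the Samuel multiplicity of the ideal which they generate~\cite[Section~7.1]{Fu}.
That ideal is contained in $I\cO_{\cX,Z}$, so the coefficient is at least $\mult(I\cO_{\cX,Z})$.
\end{proof}

\begin{lem}\label{lem:multiplicity}
Let $(\cO,\mathfrak m)$ be a Noetherian local $\Q$-algebra with commuting derivations $\partial_1,\dots,\partial_k$,
and let $f_1,\dots,f_k\in\mathfrak m$ satisfy $\det(\partial_if_j)\notin\mathfrak m$.
If $I$ is an ideal of finite colength with $\partial^tI\subseteq\mathfrak m$ for all $|t|<\tau$, then $\mult(I)\ge\tau^k$.
\end{lem}

\begin{proof}
Let $\bar\cO=\cO/(f_1,\dots,f_k)$, with maximal ideal $\mathfrak n$ and dimension $g\ge\dim\cO-k$.
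The Taylor expansion $f\mapsto\sum_t\overline{\partial^tf}\,u^t/t!$ is a ring homomorphism $\cO\to\bar\cO[[u_1,\dots,u_k]]$.
The images of the $f_j$ generate the ideal $(u)=(u_1,\dots,u_k)$, and so the image of $\mathfrak m$ generates the maximal ideal.
As the residue fields agree, $\cO$ maps onto every Artinian quotient of $\bar\cO[[u]]$.
The image of $I$ lies in $(\mathfrak n)+(u)^\tau$.
Using $\length(\bar\cO/\mathfrak n^a)\ge\binom{a-1+g}{g}\ge a^g/g!$, and comparing a sum with an integral, we find
\[
\length(\cO/I^j)\ge\sum_{|t|<j\tau}\length\bigl(\bar\cO/\mathfrak n^{\,j-\lfloor|t|/\tau\rfloor}\bigr)
\ge\sum_{|t|<j\tau}\frac{(j-|t|/\tau)^g}{g!}\ge\frac{\tau^kj^{g+k}}{(g+k)!}.
\]
This forces $g+k=\dim\cO$, and the conclusion follows.
\end{proof}

We return to the setting of Section~\ref{sec:auxiliary}.
Call an irreducible variety $V\subseteq\A^N$ {\em nondegenerate} if it has a dense open subset $V^\circ$ with the following property.
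Let $Z'\subseteq\A^n$ be any irreducible variety containing $\pi(V)$, and consider the leaf through any point $(y,c,z,v)\in\Omega$
with $y$ a smooth point of $Z'$ and $c\in V^\circ$.
Then the functions $z_1,\dots,z_m$ of that leaf, restricted to $Z'$, are algebraically independent over $\C(Z')$.
Otherwise we call $V$ {\em degenerate.} Put $\Delta=B^{40mM}$.

\begin{lem}\label{lem:descent}
If $V$ is nondegenerate, then $\Sigma\cap V$ is contained in a finite union of irreducible varieties $W\subsetneq V$ such that
\[
\sum_W\Delta^{\dim W}\deg W\le\Delta^{\dim V}\deg V.
\]
\end{lem}

\begin{proof}
Put $g=\dim V$, and take $w$, $P$ and a large $\tau$ from Theorem~\ref{thm:auxiliary}.
Embed $\cX=\PP^n\times\overline V\times\PP^{m+1}$ in a projective space by the forms of multidegree $(D',w',w')$,
where $D'=2B^2\tau$ and $w'=Bw$. Then
\begin{equation}\label{eq:degX}
\deg\cX\le3^M(D')^n(w')^{g+m+1}\deg V.
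\end{equation}
By (C1), the polynomials $\psi^{|t|}\partial^tP$ with $|t|\le M\tau$ become linear forms.
For $0\le j\le M$, let $I_j$ be the ideal sheaf generated by those with $|t|\le j\tau$.

Let $\sigma\in\Sigma\cap V$. The zero sets of $I_0\subseteq\dots\subseteq I_M$ all contain $\xi_\sigma$, and have dimension less than $M$.
Two consecutive ones, those of $I_j$ and $I_{j+1}$, say, have the same dimension at $\xi_\sigma$,
and so they share an irreducible component $Z$ through $\xi_\sigma$. We choose one such $Z$ for each $\sigma$.
Let $Z'\subseteq\A^n$ and $Z''\subseteq V$ be the closures of the images of $Z\cap\Omega$ under the coordinates $y$ and $c$,
and let $g'$ and $g''$ be their dimensions. Thus $\pi(\sigma)\in Z'$ and $\sigma\in Z''$.

We first show that $Z$ dominates $Z'\times Z''$.
The derivations $\partial_i$ act on $\cO=\cO_{\cX,Z}$, because they kill $c$ and $Z$ meets $\Omega$.
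If $\mathfrak m$ is the maximal ideal, then $\partial^t(I_j\cO)\subseteq I_{j+1}\cO\subseteq\mathfrak m$ for $|t|\le\tau$.
Let $k$ be the rank over $\C(Z)$ of the matrix $(\partial_if)$, with $1\le i\le n$ and $f\in\mathfrak m$.
Lemma~\ref{lem:multiplicity}, applied to a suitable set of $k$ derivations, gives $\mult(I_j\cO)\ge\tau^k$.
The $\C(Z)$-linear combinations of the $\partial_i$ which are tangent to $Z$ form a space of dimension $n-k$.
This projects injectively into the tangent space of $Z'$, and so $k\ge n-g'$.
On the other hand, $\deg Z\ge(D')^{g'}$, so Lemma~\ref{lem:Bezout} and Equation~\eqref{eq:degX} give $\tau^{k+g'}=O(\tau^n)$,
with a constant which does not depend on $\tau$ or $Z$. Since $\tau$ is large, $k=n-g'$.

Consequently, on a dense open set of smooth points of $Z$, the lift along the leaf of every tangent vector to $Z'$ is tangent to $Z$.
By uniqueness of solutions of differential equations, {\em the leaf through a general point of $Z$, restricted to $Z'$, lies in $Z$.}
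As $c$ is constant on leaves, $Z$ dominates $Z'\times Z''$.
Cutting $Z$ with $g'$ general hyperplanes in $y$, with $g''$ in $c$, and with the remaining number in $(z,v)$, we deduce that
\[
\deg Z\ge(D')^{g'}(w')^{g''}\deg Z'\deg Z''.
\]
Now we apply Lemma~\ref{lem:Bezout} again, for each of the $M$ values of $j$, and use $\tau^{n-g'}(D')^{g'}\ge\tau^n$.
Summing over the distinct varieties $Z$ which we have chosen, we obtain
\begin{equation}\label{eq:sum}
\sum_Z(w')^{g''}\deg Z'\deg Z''\le\Delta_0\,(w')^g\deg V,
\end{equation}
where $\Delta_0=M\,3^M(2B^2)^n(w')^{m+1}$.

Next we show that $Z''=V$ and $Z'\supseteq\pi(V)$ cannot both hold. Suppose they do.
For general $c^0\in V^\circ$ there is then a leaf with $c=c^0$ whose restriction $\mathcal L$ to $Z'$ lies in $Z$,
so that $\partial^tP$ vanishes on $\mathcal L$ for $|t|\le\tau$.
Let $P^{(t)}$ denote the ordinary partial derivative of $P$ of order $t$ with respect to $y$.
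We claim that $P^{(t)}$ vanishes on $Z'\times\{c^0\}\times\A^{m+1}$ for $|t|\le\tau$.
Indeed, $\partial^tP-P^{(t)}$ is a combination, with coefficients regular on $\Omega$, of $z$-derivatives of the $P^{(t')}$ with $|t'|<|t|$.
By induction on $|t|$ it vanishes on $\mathcal L$. Hence so does $P^{(t)}$, which does not involve $v$, and nondegeneracy yields the claim.
Since $P$ has degree less than $\tau$ in $y$, it follows that $P(y,c^0,z)$ is identically zero.
As $c^0$ is a general point of $V$, this contradicts the choice of $P$.

Thus, whenever $Z''=V$ we have $Z'\not\supseteq\pi(V)$.
A variety is cut out by polynomials of degree not exceeding its own, so some polynomial of degree at most $\deg Z'$ vanishes on $Z'$ but not on $\pi(V)$.
By Equation~\eqref{eq:sum} the product of these polynomials has degree at most $\Delta_0$.
Composed with $\pi$, it cuts $V$ in varieties of dimension $g-1$ and total degree at most $\Delta_0\deg V$.
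These, together with the varieties $Z''\ne V$, cover $\Sigma\cap V$.
Using Equation~\eqref{eq:sum} for the latter we find
\[
\sum_W\Delta^{\dim W}\deg W\le\Delta^{g-1}\Delta_0\deg V+(\Delta/w')^{g-1}\Delta_0(w')^g\deg V
\le2\Delta_0w'\Delta^{g-1}\deg V.
\]
It remains to note that $2\Delta_0w'\le B^{4M}(w')^{m+2}\le B^{4M+11M(m+2)}\le\Delta$.
\end{proof}

\begin{thm}\label{thm:cover}
Under conditions {\rm(C1)--(C4)}, the set $\Sigma$ is contained in a union of degenerate irreducible varieties,
each meeting $\Sigma$, whose degrees add up to at most $B^{40mMN}$.
\end{thm}

\begin{proof}
Start from $\A^N$. Repeatedly replace each nondegenerate variety by those of Lemma~\ref{lem:descent}, and discard any which miss $\Sigma$.
The process ends because dimensions drop, and the sum of $\Delta^{\dim W}\deg W$ never exceeds its initial value $\Delta^N$.
\end{proof}

\section{Special values of $\pounds_d(x)$ and of central binomial sums}\label{sec:special}

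In this section $S_j$ denotes either of the two families in Equation~\eqref{eq:S}.
Fix positive integers $d$, $\delta$ and $J$, and for each prime $p$ fix elements $\kappa_1(p),\dots,\kappa_J(p)$ of $\F_p$.
These are arbitrary, but one should think of $1$, $q_p(2)^3$, $B_{p-3}$, $\leg p3B_{p-2}(1/3)$, and so on.
For $0<\varepsilon\le1$, call a rational number $x$ {\em $\varepsilon$-special} if there are polynomials
$F_1,\dots,F_J\in\Z[X_1,\dots,X_d]$ of degree at most $\delta$ such that
\begin{equation}\label{eq:relation}
\kappa_1(p)F_1+\dots+\kappa_J(p)F_J\in\F_p[X_1,\dots,X_d]
\end{equation}
is a nonzero polynomial vanishing at $(S_1(x),\dots,S_d(x))$, for all $p$ in a set of lower density at least $\varepsilon$.
The polynomials and the set of primes may depend on $x$.
The {\em height} of a reduced fraction $x_1/x_2$ is $\max(|x_1|,|x_2|)$.

\begin{thm}\label{thm:special}
There is a constant $C$, depending only on $d$, $\delta$ and $J$, such that for all $H\ge3$
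the number of $\varepsilon$-special rational numbers of height at most $H$ is at most $(2\varepsilon^{-1}\log H)^C$.
\end{thm}

\begin{proof}
Implied constants in this proof depend only on $d$, $\delta$ and $J$. We may ignore $x=0$ and $x=1/b$.
To each remaining $\varepsilon$-special $x$ of height at most $H$ attach one point $\sigma$,
consisting of $x$ followed by the coefficients of $F_1,\dots,F_J$. These points form $\Sigma$, with $N=1+J\binom{d+\delta}{d}$.
Take $n=1$, $m=d+1$, $z_{d+1}=L$ and $\psi=y(1-by)$, and let $\partial$ be given by Equation~\eqref{eq:system}.
We verify (C1)--(C4) for some $B=O(\varepsilon^{-1}\log H)$.

Divide the primes attached to $x$ into two classes, according to the sign $\chi$ of Lemma~\ref{lem:local}.
For each large $Y$, one class has $\vartheta(Y)\ge\varepsilon Y/3$.
Since $\Sigma$ is finite, one choice of classes works for all $x$ and for arbitrarily large $Y$.
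We let $\cP_\sigma$ be the chosen class, and $v_\sigma$ its sign. This gives (C4).

Assign weight $1$ to $L$ and $v$, and weight $j$ to $z_j$ for $j\le d$.
The operator $\psi\partial$ maps polynomials to polynomials, increases neither the weight nor the degree in $c$, and raises the degree in $y$ by at most one.
Condition (C1) follows from the identity
\begin{equation}\label{eq:recursion}
\psi^{t+1}\partial^{t+1}P=(\psi\partial-t\psi')(\psi^t\partial^tP).
\end{equation}

For (C2) write $x=x_1/x_2$, and take $\beta=|4x_1x_2(x_2-bx_1)|$.
With $y=x+\beta u$ we have $y/x=1+\beta_1u$ and $(1-by)/(1-bx)=1-4\beta_2u$, where $\beta_1$ and $\beta_2$ are integers of size $O(H^3)$.
Hence $v$ and $dy/y$ have integer coefficients.
The series $L^{j-1}/(j-1)!$ is an iterated integral of $dy/y$, so $z_j$ arises from $j$ integrations,
and its coefficient of $u^t$ has denominator dividing $\lcm(1,\dots,t)^j$.
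All these functions are bounded on a disc of radius $\gg H^{-3}$, and Cauchy's estimate bounds their coefficients as required.

Now let $w$, $\Sigma'$ and $p$ be as in (C3), and view $s=(S_1(x),\dots,S_d(x))\in\F_p^d$ as a function of $\sigma\in\Sigma'$.
By Lemma~\ref{lem:local} we have $z_j\equiv G_j(y,L)-s_j$ for $j\le d$,
where the polynomial $G_j$ does not depend on $\sigma$, and has degree less than $p$ in $y$ and at most $d$ in $L$.
Therefore, the tuples in (C3) lie in the span of those given by
\[
y^kc^iL^\lambda s^l\qquad\text{with }k<(w+1)p,\quad|i|\le w,\quad\lambda\le dw,\quad|l|\le w.
\]
Give $X_j$ weight $(\delta+1)^{j-1}$, so that the monomials of degree at most $\delta$ have distinct weights, and put $K=(\delta+1)^{d-1}$.
Partition $\Sigma'$ according to the monomial $X^\mu$ of largest weight occurring in~\eqref{eq:relation}.
There are fewer than $N$ parts, and it suffices to bound the dimension on each.

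On one part we have a relation $a_\mu(c)s^\mu=-\sum_{\mu'}a_{\mu'}(c)s^{\mu'}$.
Here $X^{\mu'}$ has smaller weight than $X^\mu$, the coefficients are linear forms over $\F_p$, and $a_\mu$ vanishes nowhere on that part.
By induction on the weight, $a_\mu^{Kw}s^l$ is a linear combination of terms $c^{i'}s^{l'}$
with $|i'|\le Kw$ and $|l'|\le Kw$, where $X^{l'}$ is not divisible by $X^\mu$.
There are at most $\delta(Kw+1)^{d-1}$ such exponents $l'$.
Multiplication by $a_\mu^{Kw}$ does not change the dimension of a space of tuples.
Applying Lemma~\ref{lem:Frobenius} for each $\lambda$ and $l'$, we see that the dimension is at most
\[
(dw+1)\cdot\delta(Kw+1)^{d-1}\cdot(K+2)^Np\,h_{\Sigma'}(w)=O\bigl(p\,w^{m-1}h_{\Sigma'}(w)\bigr),
\]
which gives (C3).

According to Lemma~\ref{lem:independent}, every irreducible variety on which $\pi$ is not constant is nondegenerate.
Hence a degenerate variety contains at most one point of $\Sigma$, and Theorem~\ref{thm:cover} yields $|\Sigma|\le B^{40mMN}$.
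\end{proof}

We spell out some cases. There are about $H^2$ rational numbers of height at most $H$,
and each of the following statements holds for all but $(\log H)^{O(1)}$ of them, once $d$, $\delta$, $\varepsilon$ and the $\kappa_i$ are fixed.
\begin{itemize}
\item
The value $S_d(x)$ is nonzero modulo $p$ for a set of primes of upper density greater than $1-\varepsilon$.
\item
No nonzero polynomial with integer coefficients and degree at most $\delta$ vanishes at $(S_1(x),\dots,S_d(x))$ modulo all large $p$.
In particular, $1,\pounds_1(x),\dots,\pounds_d(x)$ are linearly independent over $\Q$ in the ring $\prod_p\F_p/\bigoplus_p\F_p$.
\item
There are no rational numbers $r_1,\dots,r_J$ such that $S_d(x)\equiv\sum_ir_i\kappa_i(p)\pmod p$ for all large $p$.
\end{itemize}
For the last statement one adds the constant $1$ to the $\kappa_i$.
Sums with the central binomial coefficients in the denominators are covered too.
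In fact, the congruence $2p/\bigl(k\binom{2k}{k}\bigr)\equiv\binom{2p-2k}{p-k}$, which is used in~\cite{MT}, gives
\[
p\sum_{k=1}^{p-1}\frac{t^k}{k^{d+1}\binom{2k}{k}}\equiv\frac{(-1)^d\,t}{2}\sum_{k=1}^{p-1}\binom{2k}{k}\frac{t^{-k}}{k^d}\pmod p.
\]

\section{Vanishing Fermat quotients}\label{sec:fermat}

To reach individual Fermat quotients we use Lemma~\ref{lem:entropy}, with a number of variables which grows with the size of the bases.
All constants in this section are absolute.
For a tuple $\mathbf a$ of positive integers, let $\cW(\mathbf a)$ be the set of primes which are Wieferich to every entry of $\mathbf a$.

\begin{lem}\label{lem:tuples}
Let $X\ge3$, $n\ge1$ and $0<\eta\le1$. Let $A$ be a set of positive integers not exceeding $X$, and let $\cT\subseteq A^{n+1}$.
Suppose there are arbitrarily large $Y$ such that $\vartheta_{\cW(\mathbf a)}(Y)\ge\eta Y$ for all $\mathbf a\in\cT$. Then
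\[
|\cT|\le(n+1)X\,\bigl(6n\eta^{-1}\log X\bigr)^{160n^2}\,|A|^{n/2}.
\]
\end{lem}

\begin{proof}
There are at most $(n+1)X$ possibilities for the sum $s=a_0+\dots+a_n$. Fix one, and
let $\Sigma$ consist of the points $\sigma=(a_1,\dots,a_n)$ coming from the tuples $\mathbf a\in\cT$ with sum $s$, with $\cP_\sigma=\cW(\mathbf a)$.
Take $N=n$ and $m=1$, so $M\le4n$. Put $y_0=s-\sum_{i\ge1}y_i$, $c_0=s-\sum_{i\ge1}c_i$, and
\[
\psi=y_0y_1\cdots y_n,\qquad\partial_iz=\frac{c_i}{y_i}-\frac{c_0}{y_0},\qquad\partial_iv=0,\qquad v_\sigma=1.
\]
The derivations commute, and $z_\sigma=\sum_{i=0}^na_i\log(y_i/a_i)$.
We verify (C1)--(C4) with $B=\lceil5n\eta^{-1}\log X\rceil$.

The operator $\psi\partial_i$ raises the degree in $y$ by at most $n$, and does not increase the total degree in $(c,z)$.
Hence (C1) follows as in Equation~\eqref{eq:recursion}.
For (C2) take $\beta=a_0\cdots a_n$. The coefficient of $u^t$ in $z_\sigma(\beta u)$ is an integer divided by $|t|$,
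and has absolute value at most $2X(n\beta)^{|t|}\le e^{B|t|}$.
If $p\in\cP_\sigma$, then Lemma~\ref{lem:entropy} gives $z_\sigma\equiv E_p(y)$, where $E_p$ does not depend on $\sigma$.
Thus in (C3) we may replace $y^kc^iz^l$ with $y^kc^iE_p(y)^l$, whose degree in $y$ is less than $(w+1)p$,
and Lemma~\ref{lem:Frobenius} bounds the dimension by $2^np^nh_{\Sigma'}(w)$. Condition (C4) holds by hypothesis.

By Theorem~\ref{thm:cover} and Lemma~\ref{lem:transcendental}, the set $\Sigma$ is covered by irreducible varieties $W$
of dimension at most $n/2$ and of total degree at most $B^{160n^2}$.
Finally, $|W\cap A^n|\le|A|^{\dim W}\deg W$.
This follows by induction on the dimension: choose a coordinate which is not constant on $W$, set it equal to each element of $A$ in turn,
and use B\'ezout's theorem.
\end{proof}

In the remaining two theorems $X\ge3$ and $0<\varepsilon\le1$, and we write
\[
\lambda=\log(2\varepsilon^{-1}\log X).
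\]

\begin{thm}\label{thm:wieferich}
Let $\cP$ be a set of primes of upper density at least $\varepsilon$.
Let $\cE$ be the set of positive integers $a$ for which the primes $p\in\cP$ with $a^{p-1}\not\equiv1\pmod{p^2}$
form a finite set, or merely a set of density zero. Then
\[
|\cE\cap[1,X]|\le\exp\bigl(C\sqrt{\lambda\log X}\bigr),
\]
and the multiplicative group generated by $\cE\cap[1,X]$ has rank at most $C\lambda\log X$, where $C$ is an absolute constant.
\end{thm}

\begin{proof}
Let $A=\cE\cap[1,X]$. The first bound is trivial if $\lambda>\log X$, and otherwise we put $n=\lceil\sqrt{(\log X)/\lambda}\,\rceil$.
Since $A$ is finite, the primes which are Wieferich to all its elements have upper density at least $\varepsilon$.
Hence Lemma~\ref{lem:tuples} applies with $\cT=A^{n+1}$ and $\eta=\varepsilon/2$.
Taking logarithms, dividing by $n/2$, and noting that $\log n\ll\lambda$, we obtain
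\[
\log|A|\ll\frac{\log X}{n}+n\lambda\ll\sqrt{\lambda\log X}.
\]

Now suppose that $A$ contains $r\ge2$ multiplicatively independent elements.
The set $\cE$ is closed under multiplication, so the products of their subsets are $2^r$ distinct elements of $\cE\cap[1,X^r]$.
The first bound, with $X^r$ in place of $X$, gives
\[
r\ll(\lambda+\log r)\log X.
\]
If $\log r>\lambda$ this implies $r\ll\log^2X$. Hence $\log r\ll\lambda$ in any case, and $r\ll\lambda\log X$ follows.
\end{proof}

Taking all primes for $\cP$ gives the bounds stated in the Introduction.
In particular, {\em with at most $O(\log X\log\log X)$ exceptions, each prime $\ell\le X$ satisfies $\ell^{p-1}\not\equiv1\pmod{p^2}$
for a set of primes $p$ of positive upper density.}
One may equally take for $\cP$ the primes in a fixed reduced residue class, or in a fixed Chebotarev class.

The rank bound can also be read in the opposite direction.
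If $a_1,\dots,a_r\le X$ are multiplicatively independent positive integers, then the primes which are Wieferich to all of them
have upper density at most
\[
2\log X\cdot\exp\Bigl(-\frac{r}{C\log X}\Bigr).
\]
Our last result allows each base its own set of primes.

\begin{thm}\label{thm:density}
The number of positive integers $a\le X$ whose Wieferich primes have lower density at least $\varepsilon$ is at most
$\exp\bigl(C\lambda^{1/3}(\log X)^{2/3}\bigr)$, where $C$ is an absolute constant.
\end{thm}

\begin{proof}
Let $A$ be the set of these integers, and let $A_p$ consist of those to which $p$ is Wieferich.
We may assume $\lambda\le\log X$. Put $n=\lceil((\log X)/\lambda)^{1/3}\rceil$ and $\eta=(\varepsilon/4)^{n+1}$.
For all large $Y$ we have $\sum_{p\le Y}|A_p|\log p\ge\varepsilon|A|Y/2$, and so H\"older's inequality yields
\[
\sum_{\mathbf a\in A^{n+1}}\vartheta_{\cW(\mathbf a)}(Y)=\sum_{p\le Y}|A_p|^{n+1}\log p\ge2\eta\,|A|^{n+1}Y.
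\]
No term of the first sum exceeds $2Y$.
Hence the set $\cT$ of tuples with $\vartheta_{\cW(\mathbf a)}(Y)\ge\eta Y$ has at least $\eta|A|^{n+1}/2$ elements.
The same set $\cT$ occurs for arbitrarily large $Y$, and we apply Lemma~\ref{lem:tuples} to it.
Because $\log(6n\eta^{-1}\log X)\ll n\lambda$, we find
\[
\log|A|\ll\frac{\log X}{n}+n^2\lambda\ll\lambda^{1/3}(\log X)^{2/3}.\qedhere
\]
\end{proof}

For example, with $\varepsilon=\exp(-\sqrt{\log X})$ we find that all but $\exp\bigl(O((\log X)^{5/6})\bigr)$ of the bases $a\le X$
satisfy $q_p(a)\not\equiv0\pmod p$ on a set of primes of upper density at least $1-\exp(-\sqrt{\log X})$.

\end{document}
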